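\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\inte}{int}

\title{{\bf Non-hyperfinite laminations and coverings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Bermúdez et Hector ont montré que les laminations hyperfinies par plans sont des revêtements du tore. Nous traitons le cas non hyperfini dans le cadre mesuré: une lamination ergodique orientée par plans, de caractéristique d'Euler finie et négative, est un revêtement de degré fini de toute surface fermée orientée de genre au moins deux.
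\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Bermúdez and Hector showed that hyperfinite laminations by planes cover the torus, and asked whether every lamination by planes covers a closed surface. We answer this question for measured laminations.

\medskip\noindent (1) An oriented ergodic lamination by planes of finite type, with Euler characteristic $\chi<0$, is a covering of every closed oriented surface $S$ of genus at least two, of finite degree $\chi/\chi(S)$. It is thus the suspension of a free probability preserving action of $\pi_1(S)$.

\noindent (2) Every lamination by planes covers a closed surface outside a null set, for any quasi-invariant transverse measure. No null set is needed if its triangulation has a Borel spanning tree.

\medskip As an application we obtain an analogue of Hjorth's theorem for surface groups:

\medskip\noindent (3) An ergodic probability preserving equivalence relation is generated by a free action of the surface group of genus $g\geq2$ if and only if it is treeable of cost $2g-1$.
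\end{abstract}

\section*{Introduction}

This paper deals with the representation of laminations by planes as suspensions of group actions. The setting is the Borel-topological (BT) category of Bermúdez and Hector \cite{BH}. A \emph{BT-map} is a Borel map which is continuous on every leaf. Every lamination $(X,\F)$ is given with a Borel triangulation, whose sets $\K^0,\K^1,\K^2$ of vertices, edges and triangles are viewed as transversals. We need the following notions.

\begin{itemize}
\item \emph{Transverse measures.} A $\sigma$-finite measure $\mu$ on transversals is \emph{invariant} (resp.\ \emph{quasi-invariant}) if $\mu$ (resp.\ its class) is preserved by Borel bijections that keep each point in its leaf. A statement holds mod$(\mu)$ if it holds after removing a saturated null set.

\item \emph{Euler characteristic.} An invariant measure is of \emph{finite type} if $\mu(\K^2)<\infty$. We then put $\chi(X,\mu)=\mu(\K^0)-\mu(\K^1)+\mu(\K^2)$.

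\item \emph{Coverings.} A \emph{BT-covering} of a closed surface $S$ is a BT-map $X\to S$ which is a covering on each leaf. Equivalently, $X$ is the suspension of a Borel action of $\pi_1(S)$ on a fibre, and this action is free when the leaves are planes. For an invariant measure, the \emph{degree} is the measure of a fibre.

\item \emph{Hyperfiniteness.} The lamination is \emph{hyperfinite} if the equivalence relation it induces on each transversal is an increasing union of finite Borel relations.
\end{itemize}

By the theorem of Ambrose and Kakutani \cite{AK}, a measured flow without fixed points is a suspension over the circle. The main theorem of \cite{BH} is a two-dimensional version: an oriented lamination by planes is hyperfinite if and only if it is a BT-covering of the torus. Its authors then ask whether \emph{every} lamination by planes covers a closed surface \cite[end of \S4]{BH}. They call the least genus of such a surface the \emph{type} of the lamination, and ask in effect whether it can be infinite. Our main result is the non-hyperfinite counterpart of their theorem.

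\begin{thm}\label{thm:main}
Let $(X,\F)$ be an oriented lamination by planes with an ergodic invariant transverse measure $\mu$ of finite type. The following conditions are equivalent mod$(\mu)$:
\begin{enumerate}
\item $(X,\F)$ is not hyperfinite;
\item $\chi(X,\mu)<0$;
\item $(X,\F)$ is a BT-covering of finite degree of the closed oriented surface of genus two;
\item $(X,\F)$ is a BT-covering of degree $\chi(X,\mu)/\chi(S)$ of every closed oriented surface $S$ of genus at least two.
\end{enumerate}
\end{thm}

Together with \cite{BH}, this says that each such lamination is a suspension over the torus if $\chi=0$, and over the surface of genus two if $\chi<0$. The implication (4)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1)$\Rightarrow$(2) follow from known results. The work lies in (2)$\Rightarrow$(4).

The starting point is a theorem of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}, which provides a measurable spanning tree in the leaves. It is not hard to immerse this tree in a proper subsurface of $S$ and to fill the rest of each leaf with funnels. The degree is then infinite, but no invariant measure is needed, and we obtain the following answer to the question of \cite{BH}.

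\begin{thm}\label{thm:type}
Let $(X,\F)$ be a lamination by planes whose $1$-skeleton contains a Borel spanning tree of the leaves. Then $(X,\F)$ is a BT-covering of a closed surface; if it is orientable, it covers every closed oriented surface of genus at least two. Without the hypothesis on the $1$-skeleton, the same conclusions hold mod$(\mu)$ for every quasi-invariant transverse measure $\mu$.
\end{thm}

So the type is at most two modulo any measure. We do not settle the purely Borel form of the question. Theorem \ref{thm:type} shows that a counterexample would have no Borel spanning tree, and we do not know whether such laminations exist.

To reach finite degree the funnels must be avoided, so the boundary of the thickened tree has to close up. We replace the last handle of $S$ by an infinite sequence of one-holed tori, each embedded in finite coverings of the previous one. This gives a list of bands to be attached, whose total measure is exactly that of the edges of the tree. We then match edges with bands, a definite proportion at a time, \emph{preserving their order along the boundary}. Preserving the order is what preserves the topology of the leaves. It is possible as long as the boundary is ergodic, and a Baire category argument keeps it so.

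Hjorth \cite{Hj} proved that an ergodic treeable relation of integer cost $n$ is generated by a free action of the free group $F_n$. We obtain the same statement for surface groups.

\begin{thm}\label{thm:oe}
Let $g\geq2$. An ergodic probability preserving countable equivalence relation is generated, almost everywhere, by a free action of the fundamental group of the closed oriented surface of genus $g$ if and only if it is treeable of cost $2g-1$.
\end{thm}

The ``only if'' part is due to \cite{CGMT} and \cite{Ga}. It follows that the free ergodic probability preserving actions of this group and of $F_{2g-1}$ generate exactly the same relations. As another illustration, the Poisson process in the hyperbolic plane has a factor which is a tiling homeomorphic to the regular tiling by octagons meeting eight at a vertex (Corollary \ref{cor:poisson}). This is a hyperbolic counterpart of the grid factors of Timár \cite{Ti}.

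The closest earlier representation and classification theorems concern amenable laminations. Besides \cite{BH}, they include Rudolph's theorem on smooth orbit equivalence of $\R^d$-actions \cite{Ru} and the classification of amenable measured foliations by surfaces due to Bermúdez \cite{Be}. For non-amenable laminations, \cite{CGMT} determines the equivalence relation to be treeable, using the planar duality of \cite{BLPS}. Absorbing the edges of a treeing by successive small steps is the method of \cite{Hj} and of Miller and Tserunyan \cite{MT}, but their edge slides ignore the cyclic orders and change the surface. Our columns of two heights are a form of Alpern's lemma \cite{Al}. The use of subsurfaces with geodesic boundary to complete a partial covering is close in spirit to \cite{LLM}.

\section{Ribbon forests}

We use freely the Lusin--Novikov theorem, and the fact that a locally finite Borel graph has a Borel proper colouring with countably many colours and a Borel maximal independent set \cite{KST,KM}. Whenever a homeomorphism of compact surfaces has to be chosen, it depends only on finite combinatorial data. We fix one for each value of these data, so that all constructions are Borel.

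\subsection{Definitions}

A \emph{ribbon graph} $T$ consists of a standard Borel space $D$ of \emph{darts}, a Borel permutation $\sigma$ of $D$ with finite orbits, and a Borel involution $\iota$ without fixed points. The orbits of $\sigma$ form the set $V$ of vertices, and those of $\iota$ form the set $E$ of edges. We call $T$ a \emph{ribbon forest} if all its components are infinite trees. A \emph{subforest} is then a Borel set $Y\subset E$ such that all components of $(V,Y)$ are infinite.

For $Y\subset E$, let $\iota_Y$ exchange the two darts of each edge of $Y$ and fix all other darts. Put
$$
\varphi_Y=\sigma\iota_Y,\qquad\text{so that}\qquad \varphi_{Y\triangle Z}=\varphi_Y\iota_Z .
$$
If $Y$ is a subforest, $\varphi_Y$ walks along the boundary of the trees of $(V,Y)$ and records the darts that it passes. Its orbits are infinite. We call them the \emph{boundary lines} of $Y$.

The \emph{thickening} $N(Y)$ is the oriented lamination with boundary made of one disc per vertex and one band per edge of $Y$. The leaves of $\partial N(Y)$ are the boundary lines. We put
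$$
\Sigma(T)=N(E)\cup\big(\partial N(E)\times[0,\infty)\big).
$$
Concretely, $\Sigma(T)$ is the quotient of $[0,1]\times[0,\infty)\times D$ by the identifications $(s,0,x)\sim(1-s,0,\iota x)$ and $(1,y,x)\sim(0,y,\varphi_Ex)$.

A ribbon forest is \emph{measured} if $V$ carries an invariant measure $\mu$ for which the induced measure of $D$ is finite. Then $\mu(E)=\mu(D)/2$, and we put $\chi(T)=\mu(V)-\mu(E)$. We say that a subforest $Y$ has \emph{ergodic boundary} if $\varphi_Y$ is ergodic.

\subsection{Spines}

A \emph{spine} of a lamination by planes is a Borel subgraph of its $1$-skeleton which is a spanning tree in each leaf. If the lamination is oriented, a spine is a ribbon forest. We will use the following result.

\begin{thm}[\cite{CGMT}]\label{thm:cgmt}
Let $G$ be a locally finite Borel graph whose components are infinite and planar, and let $\mu$ be a Borel probability measure on its vertices. If almost no vertex lies in a two-ended component, then $G$ has a Borel subforest such that almost every vertex lies in a one-ended tree of this subforest.
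\end{thm}

The next proposition is proved in \S\ref{sec:spine}.

\begin{prop}\label{prop:spine}
Let $(X,\F)$ be an oriented lamination by planes.
\begin{enumerate}
\item[i)] For every quasi-invariant transverse measure $\mu$, a spine exists mod$(\mu)$.
\item[ii)] If $T$ is a spine, then $X$ is BT-isomorphic to $\Sigma(T)$, and $\chi(T)=\chi(X,\mu)$ for every invariant measure of finite type.
\end{enumerate}
\end{prop}

\subsection{Layers}

Let $L$ be an oriented lamination by lines, with a Borel length along the leaves. Let $Z$ be a transversal of $L$ with a Borel involution without fixed points. The \emph{layer} $C(L,Z)$ is the oriented lamination obtained from $L\times[0,1]$ by attaching one band for each pair of the involution, along small intervals of $L\times\{1\}$ around the two points of the pair. These points are the \emph{feet} of the band. We identify $L$ with $L\times\{0\}$, and call the rest of the boundary the \emph{outer boundary}.

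\begin{lem}\label{lem:exh}
Let $Y_0\subset Y_1\subset\cdots$ be subforests of $T$ with union $E$. Then $\Sigma(T)$ is the union of closed sublaminations $X_n\simeq N(Y_n)$, with $X_{n-1}\subset\inte X_n$ and
$$
X_n-\inte X_{n-1}\simeq C(\partial X_{n-1},Z_n).
$$
Here $Z_n$ is the set of darts of $Y_n-Y_{n-1}$, placed in their order on the boundary lines of $Y_{n-1}$.
\end{lem}

\begin{proof}
Let $X_n$ be the set of points $(s,y,x)$ such that $y\leq n+1$ and, unless $x$ is a dart of $Y_n$, $|s-\frac12|\geq2^{-n-2}$. These sets exhaust $\Sigma(T)$. For each edge of $Y_n-Y_{n-1}$, the two rectangles $|s-\frac12|\leq2^{-n-2}$, $y\leq n+1$ of its darts form a band. What remains of $X_n-\inte X_{n-1}$ after removing these bands is a collar on $\partial X_{n-1}$.
\end{proof}

The next lemma says that only the order of the feet matters.

\begin{lem}\label{lem:ext}
Let $f:L\to L'$ be an orientation preserving BT-isomorphism, and suppose that $Z$ meets every leaf in a set unbounded in both directions. Let $\theta:Z\to Z'$ be a Borel bijection which commutes with the involutions and maps $Z\cap\ell$ increasingly onto $Z'\cap f(\ell)$ for every leaf $\ell$. Then $f$ extends to a BT-isomorphism $C(L,Z)\to C(L',Z')$ that sends the band at $z$ to the band at $\theta(z)$.
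\end{lem}

\begin{proof}
Let $f_1:L\to L'$ send the interval around $z$ affinely onto the interval around $\theta(z)$, and be affine between consecutive intervals. On each leaf, $f_t=(1-t)f+tf_1$ is an increasing homeomorphism onto $f(\ell)$. Use the map $(p,t)\mapsto(f_t(p),t)$ on $L\times[0,1]$ and the identity in the coordinates of each band.
\end{proof}

\subsection{Elementary moves and immersions}\label{sec:moves}

The \emph{elementary moves} on a ribbon forest are: contracting disjoint finite subtrees, splitting vertices into finite paths while respecting the cyclic order, subdividing edges, and adding pendant edges. They only change the way in which $N(E)$ is divided into discs and bands. Hence they preserve $\Sigma(T)$ and, in the measured case, $\chi(T)$. When they are performed inside a subforest $Y$, they also preserve $N(Y)$.

From now on, $S$ is a closed oriented surface of genus $g\geq2$. For even $m$, the \emph{standard word} on $m$ letters is
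$$
1^+\,2^+\,1^-\,2^-\;3^+\,4^+\,3^-\,4^-\cdots(m-1)^+\,m^+\,(m-1)^-\,m^- .
$$
If bands joining $i^+$ to $i^-$ are attached to a disc in this order, the result has genus $m/2$ and connected boundary. Let $R$ be the ribbon graph with one vertex and $2g-2$ edges, whose darts are arranged in the standard word. We identify its thickening with a subsurface $S_0\subset S$. Then $S=S_0\cup M_1$, where $M_1$ is a one-holed torus.

An \emph{immersion} of a ribbon graph in $R$ is a Borel map on darts which commutes with $\iota$, and which at each vertex is injective and respects the cyclic order.

\begin{lem}\label{lem:imm}
A ribbon forest with degrees at most three immerses in $R$ once each edge is subdivided into three.
\end{lem}

\begin{proof}
Send the darts at each old vertex, in cyclic order, to the first darts of $R$. Suppose that the two darts of an old edge go to $x$ and $y$. Since $R$ has at least four darts, there is a dart $u$ different from $\iota x$ and from $y$. Send the three new edges to $(x,\iota x)$, $(u,\iota u)$ and $(\iota y,y)$. This is injective at the two new vertices, where there is no cyclic order to check.
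\end{proof}

\section{Coverings of arbitrary degree}

This section contains the proof of Theorem \ref{thm:type}. Suppose first that $X$ is oriented. By Proposition \ref{prop:spine} it is enough to show that $\Sigma(T)$ covers $S$ for every ribbon forest $T$.

After elementary moves, $T$ immerses in $R$. Complete the immersion to a covering $T^+\to R$ by attaching a branch of the universal cover of $R$ at each missing dart. Then $\Sigma(T^+)$ is a BT-covering of $\Sigma(R)\simeq\inte S_0$. This open surface is itself a covering of $S$, namely the one associated with the subgroup $\pi_1(S_0)$.

It remains to see that $\Sigma(T^+)\simeq\Sigma(T)$. Let $Y_n$ be the set of edges of $T^+$ whose ends are within distance $n$ of $T$. Define $X_n\subset\Sigma(T^+)$ by the formula in the proof of Lemma \ref{lem:exh}, keeping only the components that meet $T$. These sets exhaust $\Sigma(T^+)$, and $X_0$ is the thickening of $T$. Since $Y_n$ is obtained from $Y_{n-1}$ by adding pendant edges, $X_n-\inte X_{n-1}$ is a collar. Thus $\Sigma(T^+)\simeq X_0\cup(\partial X_0\times[0,\infty))\simeq\Sigma(T)$.

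If $X$ is not orientable, choose a local orientation at each vertex of the spine. Proposition \ref{prop:spine} holds with the same proof, some bands being now twisted. Add a twisted band to $R$, and in Lemma \ref{lem:imm} take $u$ to be a dart of this band exactly when the old edge is twisted. The rest of the argument is unchanged, because the interior of the new thickening of $R$ covers its double, which is a closed surface. \qed

\section{Ergodic boundaries}

Adding edges to a subforest cuts its boundary lines and reconnects them. The goal of this section is to show that the result is generically ergodic.

\begin{prop}\label{prop:generic}
Let $B$ be a subforest of a measured ribbon forest, and let $Z\subset E-B$. Suppose that every measurable function on $D$ invariant under both $\varphi_B$ and $\iota_Z$ is almost everywhere constant. Then the sets $Y\subset Z$ such that $B\cup Y$ has ergodic boundary are dense in the measure algebra of $Z$.
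\end{prop}

\begin{proof}
Write $\psi_Y=\varphi_{B\cup Y}=\varphi_B\iota_Y$. Let $A_n^Y$ be the $n$-th ergodic average of $\psi_Y$ on $L^2(D)$, and let $P_Y$ be the orthogonal projection onto the invariant functions. Fix a bounded real function $f$. The function
$$
q(Y)=\|P_Yf\|^2=\inf_n\|A_n^Yf\|^2
$$
is an infimum of continuous functions on the measure algebra of $Z$, a complete metric space. Its points of continuity therefore form a dense $G_\delta$. We show that $u=P_Yf$ is constant at each such point $Y$. Letting $f$ run over a countable dense set then proves the proposition.

If $u$ is invariant under $\iota_Z$, it is also invariant under $\iota_Y$ and under $\varphi_B=\psi_Y\iota_Y$, hence constant. Suppose it is not. Then there are $\delta>0$ and a set $Z_*\subset Z$ of positive measure such that $|u(x)-u(\iota x)|\geq\delta$ for every dart $x$ of $Z_*$. In particular $x$ and $\iota x$ lie in different orbits of $\psi=\psi_Y$.

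For $m\geq1$, choose a maximal Borel set $Z_m\subset Z_*$ whose darts are at distance greater than $m$ from one another along the orbits of $\psi$. These orbits are infinite, and each edge conflicts with at most $4m$ others. Hence
$$
\frac{\mu(Z_*)}{4m+1}\leq\mu(Z_m)\leq\frac{\mu(D)}{m}.
$$
So $Y_m=Y\triangle Z_m$ tends to $Y$. Put $u_m=P_{Y_m}u$, and select one dart $x$ in each edge of $Z_m$. Since $\psi_{Y_m}=\psi\iota_{Z_m}$, the $2m$ points
$$
\psi^{-m+1}x,\dots,\psi^{-1}x,\ x,\quad\psi\iota x,\dots,\psi^m\iota x
$$
are consecutive in an orbit of $\psi_{Y_m}$, so $u_m$ is constant on them. On the other hand, $u$ equals $u(x)$ on the first $m$ points and $u(\iota x)$ on the last $m$. The sum of $|u-u_m|^2$ over these points is therefore at least $m\delta^2/2$. As $x$ varies, each point is counted at most twice, which gives
$$
\|u-u_m\|^2\geq\frac{m\delta^2}{4}\,\mu(Z_m)\geq\frac{\delta^2}{20}\,\mu(Z_*)=:c>0.
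$$
Thus $\|u_m\|^2\leq q(Y)-c$. Moreover, for every $n$,
$$
\limsup_m\|P_{Y_m}f-u_m\|\leq\lim_m\|A_n^{Y_m}(f-u)\|=\|A_n^Y(f-u)\|,
$$
and the right side tends to $0$ as $n\to\infty$. So $\limsup_m q(Y_m)\leq q(Y)-c$, contradicting the continuity of $q$ at $Y$.
\end{proof}

\section{Fillings}\label{sec:fill}

In this section we describe a combinatorial way to build coverings of $S$ of finite degree out of forests. We give $S$ a hyperbolic metric for which $\partial M_1$ is geodesic.

\subsection{Nested tori}

\begin{lem}\label{lem:tori}
Let $M$ be a hyperbolic one-holed torus with geodesic boundary. There are another such torus $M'$ and, for every odd $h\geq3$, a covering $M^h\to M$ of degree $h$ with the following properties.
\begin{enumerate}
\item[i)] $\partial M^h$ is connected, and $M'$ embeds isometrically in $\inte M^h$.
\item[ii)] There is an embedded arc $\alpha$ from $\partial M^h$ to $\partial M'$ which meets $\partial M^h\cup M'$ only at its ends.
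\item[iii)] The projection $M'\cup\alpha\to M$ does not depend on $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b$ be simple closed geodesics of $M$ that cross once. They generate $\pi_1(M)$, and the boundary is their commutator. Let $M^h$ be the staircase covering given by the permutations
$$
a=(1\;2)(3\;4)\cdots(h-2\;\;h-1),\qquad b=(2\;3)(4\;5)\cdots(h-1\;\;h).
$$
Their product is an $h$-cycle. Since $h$ is odd, so is their commutator $(ab)^2$. Hence $\partial M^h$ is connected and $M^h$ has genus $(h+1)/2\geq2$.

The lifts of $a^2$ and $b^2$ through sheet $2$ are simple closed geodesics that cross once. They fill a one-holed torus $M'\subset\inte M^h$ with geodesic boundary. This torus is the compact core of the covering $\hat M$ of $M$ associated with $\langle a^2,b^2\rangle$, so it does not depend on $h$.

Let $\alpha$ be a shortest arc from $M'$ to $\partial\hat M$ in $\hat M$. Every path of $M^h$ starting in $M'$ lifts to a path of $\hat M$ starting in $M'$. So $\alpha$ projects to a shortest path from $M'$ to $\partial M^h$, which gives (ii).
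\end{proof}

Cutting $M^h-\inte M'$ along $\alpha$ gives a surface of genus $(h-1)/2$ with connected boundary. We identify it with a rectangle $P^h$ having $h-1$ bands attached to its top side, in the order of the standard word. The bottom side corresponds to $\partial M^h$, the vertical sides to $\alpha$, and the rest of the boundary to $\partial M'$.

Starting with $M_1$, put $M_{k+1}=M_k'$. Each $M_k$ is isometrically immersed in $M_1\subset S$. Let $\ell_k$ be the length of $\partial M_k$, and fix odd integers $h_k\geq3$ with
\begin{equation}\label{eq:h}
h_k\geq k(\ell_{k+1}+1).
\end{equation}
Every integer greater than $r_k=h_k(h_k+2)$ is a sum of terms equal to $h_k$ or $h_k+2$. We fix one such decomposition for each of these integers.

\subsection{Slots and columns}

Let $V$ be a standard Borel space with a measure of finite mass $d$, and let $\lambda:V\to[0,1]$ be Borel and injective. We build ribbon forests on $V$ by joining \emph{slots}, each of which has a level, a type and a sign. At the start, every vertex carries in cyclic order a \emph{mark} followed by a copy of the darts of $R$. These are the slots of level $0$, and their types are the edges of $R$.

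A \emph{filling} is a Borel set of edges, each joining two slots of the same type and opposite signs, with no slot used twice. We require that the graph be acyclic, that it preserve the measure, and that its edges of level $0$ already form infinite components through all the vertices. Used slots are darts, and the others are \emph{empty}.

As edges are added, new slots appear by the following rule. Put $V_1=V$, and do the following for $k=1,2,\dots$ in turn. A vertex of $V_k$ is called \emph{undecided at level $k$} until it is placed in a column at step (c).

\begin{enumerate}
\item[a)] \emph{Return map.} From the mark of $v\in V_k$, walk along the boundary of the graph formed by the edges of level $<k$. Suppose that the walk reaches the mark of a vertex $w\in V_k$ before it meets an empty slot of level $<k$ or the mark of a vertex undecided at a level $<k$. Then put $z_k(v)=w$ for the first such $w$. This defines a partial injection $z_k$ of $V_k$, without periodic points.

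\item[b)] \emph{Peaks.} A vertex $v\in V_k$ is a \emph{peak} if $z_k^i(v)$ is defined and $\lambda(z_k^i(v))<\lambda(v)$ for all $0<|i|\leq r_k$.

\item[c)] \emph{Columns.} If $v$ and $z_k^n(v)$ are consecutive peaks, then $n>r_k$. Use the fixed decomposition of $n$ to cut $v,\dots,z_k^{n-1}(v)$ into intervals of heights $h_k$ and $h_k+2$, called \emph{columns}. The first vertex of a column of height $h$ is put in $V_{k+1}$. Immediately after its mark, it receives $2(h-1)$ slots of level $k$, of types $(k,h,i)$ with $1\leq i<h$, arranged in the standard word.
\end{enumerate}

Each step of this rule depends on finitely many edges, and adding edges never changes a value of $z_k$, a peak or a column that is already defined. The rule is therefore compatible with increasing unions of fillings.

The positive slots of level $0$ have measure $(2g-2)d$. A column of height $h$ creates $h-1$ positive slots, so those of level $k\geq 1$ have measure at most $\mu(V_k)-\mu(V_{k+1})$. For every filling we thus have
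\begin{equation}\label{eq:budget}
\mu(\text{positive slots})\leq(2g-1)d.
\end{equation}

\begin{defn}
A filling is \emph{complete} if no slot is empty, every $z_k$ is a bijection of $V_k$, and no vertex is undecided.
\end{defn}

For a complete filling, $\mu(V_{k+1})\leq\mu(V_k)/h_k$. Hence equality holds in (\ref{eq:budget}), and almost every vertex has finitely many slots. So a complete filling is, mod$(\mu)$, a measured ribbon forest.

\subsection{The covering defined by a complete filling}

\begin{prop}\label{prop:cover}
If $T'$ is a complete filling, then $\Sigma(T')$ is mod$(\mu)$ a BT-covering of $S$ of degree $d$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:exh} to the subforests formed by the edges of level $\leq k$, and let $X_k$ be the resulting exhaustion.

\medskip\noindent{\bf First step: a local homeomorphism.}
We construct compatible local homeomorphisms $\rho:X_k\to S$ with the following property:

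\smallskip
$(*)$ On $\partial X_k$, the map $\rho$ factors through a covering $\partial X_k\to\partial M_{k+1}$, and $X_k$ lies on the side opposite to $M_{k+1}$. A fibre of this covering is labelled by $V_{k+1}$, the point labelled $v$ lies on the boundary line through the mark of $v$, and the return map of the fibre is $z_{k+1}$.
\smallskip

By sliding along the lines, the last condition passes from one fibre to any other. The edges of level $0$ form a covering of $R$, so $X_0$ covers $S_0$ and $(*)$ holds for $k=0$.

Suppose that $\rho$ is defined on $X_{k-1}$. Parametrize $L=\partial X_{k-1}$ by arc length, and take the fibre over the point of $\partial M_k$ where the arc $\alpha$ of Lemma \ref{lem:tori} starts. The next layer is $C(L,Z_k)$, where $Z_k$ consists of the slots of level $k$. By Lemma \ref{lem:ext}, we may assume that the slots of level $k$ of each $v\in V_{k+1}$ sit just after the point of $L$ labelled $v$.

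Cut the layer along the vertical segments above the points labelled by $V_{k+1}$, and across the middle of each band. This gives one piece per column. The piece of a column of height $h$ is a copy of $P^h$ with its bands cut in half, and its bottom side goes $h$ times around $\partial M_k$. Map it to $M^h$, extending the given map on the bottom side, and then to $M_k$.

These maps agree across a band, because the band joins two slots of the same type. They agree across a vertical segment, even when the two heights differ, because the projection of $\alpha$ does not depend on $h$. In both cases the two pieces go to opposite sides of the common arc. We thus obtain a local homeomorphism from the layer to $M_k$, which extends $\rho$.

The outer boundary of the layer covers $\partial M_k'=\partial M_{k+1}$, and the tops of the vertical segments form a fibre. The top of the segment above $v$ comes just before the first slot of level $k$ of $v$, as does the mark of $v$. The return map of this fibre is therefore $z_{k+1}$, and $(*)$ holds.

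\medskip\noindent{\bf Second step: completeness.}
Pull back the metric of $S$ by $\rho$. A leaf of $X_k$ is simply connected and has geodesic boundary. It is complete, since it is assembled from finitely many kinds of compact pieces. Hence it develops isometrically onto a convex subset of $\HH^2$.

The layers map into $M_1$, so $V\subset X_0$ is the whole fibre of $\rho$ over the vertex of $R$. It develops into one orbit of $\pi_1(S)$. Consequently a ball of radius $t+1$ in a leaf of $X_k$ contains at most $c(t)$ points of $V$, where $c(t)$ does not depend on $k$.

By $(*)$ and (\ref{eq:h}), $\partial X_k$ contains a $1$-dense transversal of measure at most $(\ell_{k+1}+1)\mu(V_{k+1})\leq d/k$. By invariance of $\mu$,
$$
\mu\{v\in V:\operatorname{dist}(v,\partial X_k)\leq t\}\leq c(t)\,d/k .
$$
The distance from $v$ to $\partial X_k$ increases with $k$, so it tends to infinity for almost every $v$. All closed balls around such a point are compact. Almost every leaf is therefore complete, and on such a leaf the local isometry $\rho$ is a covering. Its degree is $\mu(V)=d$.
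\end{proof}

\section{Coverings of finite degree}

The goal of this section is the following result, from which Theorems \ref{thm:main} and \ref{thm:oe} will be deduced.

\begin{thm}\label{thm:forest}
Let $T$ be an ergodic measured ribbon forest with $\chi(T)<0$. Then $\Sigma(T)$ is mod$(\mu)$ a BT-covering of $S$ of degree $d=\chi(T)/\chi(S)$.
\end{thm}

By Proposition \ref{prop:cover}, it suffices to find a complete filling $T'$ on a space of mass $d$ with $\Sigma(T')\simeq\Sigma(T)$. Saturated null sets are discarded without further mention. The measure has no atoms, since it is finite and invariant and the components are infinite.

\subsection{Preparation}

\begin{lem}\label{lem:prep}
After elementary moves, $\mu(V)=d$, $\mu(E)=(2g-1)d$, and $T$ has a subforest $Y_0$ with ergodic boundary which immerses in $R$.
\end{lem}

\begin{proof}
A measured forest with two-ended components has $\chi=0$: its axes have as many edges as vertices, and each other vertex has one edge pointing towards the axis. So Theorem \ref{thm:cgmt} applies to $T$ and gives a subforest $B$ with one-ended components. Each vertex has one edge of $B$ pointing towards the end, so $\mu(B)=\mu(V)$.

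A one-ended tree has a single boundary line. Hence the orbits of the group generated by $\varphi_B$ and $\iota_{E-B}$ are the sets of darts of the components of $T$. Put $\eta=d/14$. Proposition \ref{prop:generic} gives a subforest $Y_0\supset B$ with ergodic boundary and $\mu(Y_0)-\mu(V)<\eta$.

We now perform moves inside $Y_0$. They preserve this inequality and the ergodicity of the boundary. Choose a maximal Borel family of disjoint subtrees of $Y_0$ with $n$ vertices, and join each remaining component, which is finite, to an adjacent subtree. For $n$ large, contracting these trees gives $\mu(V)<\eta$ and $\mu(Y_0)<2\eta$. Next, split each vertex into a path with one vertex for each of its darts in $Y_0$. Now $Y_0$ has degrees at most three, $\mu(V)<4\eta$ and $\mu(Y_0)<5\eta$. Subdivide as in Lemma \ref{lem:imm}. Then $Y_0$ immerses in $R$ and $\mu(V)<14\eta=d$.

At each vertex, at least one dart of $R$ is unused, so the unused darts have measure at least $\mu(V)$. We can add to $Y_0$ a pendant edge at an unused dart and extend the immersion. This uses one dart and creates at least three unused ones, so the inequality persists. Thus $\mu(V)$ can be increased by any factor up to $2$, and finitely many steps give $\mu(V)=d$. Finally, $\mu(E)=d-\chi(T)=(2g-1)d$.
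\end{proof}

The immersion identifies the darts of $Y_0$ with slots of level $0$. So $Y_0$ is both a subforest of $T$ and a filling on $V$.

\subsection{Matching edges with slots}

\begin{defn}
Let $Y$ be a subforest of $T$ and $Y'$ a filling on $V$ with the same components. A \emph{synchronization} is a Borel bijection $W\to W'$ from a set of darts of $Y$ to a set of darts of $Y'$ such that:
\begin{enumerate}
\item $W$ and $W'$ meet every boundary line of $Y$ and $Y'$, respectively, in a set unbounded in both directions;
\item the bijection keeps each dart in its component, and conjugates the first return maps to $W$ and $W'$ along the boundary lines.
\end{enumerate}
\end{defn}

A synchronization preserves the measure, and it pairs each boundary line of $Y$ with a \emph{corresponding} line of $Y'$. For example, the identity on the darts of $Y_0$ synchronizes $Y_0$ with itself.

\begin{lem}\label{lem:match}
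Suppose that $Y$ has ergodic boundary and is synchronized with $Y'$. Let $\tau$ be a type whose empty slots of each sign have measure $a$, with $0<a\leq\mu(E-Y)$. Then there are a set $Z\subset E-Y$ and a Borel injection $\theta$ of its darts into the empty slots of type $\tau$ such that:
\begin{enumerate}
\item[i)] $\mu(Z)\geq a/20$, and $Y\cup Z$ has ergodic boundary;
\item[ii)] $\theta$ sends the two darts of each edge to slots of opposite signs;
\item[iii)] $\theta$ sends the darts on each boundary line of $Y$ increasingly into the corresponding line of $Y'$.
\end{enumerate}
Moreover $Y'\cup\theta(Z)$ is a filling, and $\theta$ synchronizes it with $Y\cup Z$.
\end{lem}

\begin{proof}
Choose $Z_0\subset E-Y$ of measure $a/4$. For large $n$, choose a Borel subset of $W$ that cuts the boundary lines of $Y$ into finite half-open intervals, each containing at least $n$ points of $W$. We call these intervals \emph{blocks}. The synchronization gives corresponding blocks on the lines of $Y'$.

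Call a block \emph{good} if the number of darts of $Z_0$ in it is at most the number of empty slots of type $\tau$, of each sign, in the corresponding block. Counting these darts and slots between consecutive points of $W$ or $W'$ gives three functions on $W$, with integrals $a/2$, $a$ and $a$. The first return map to $W$ is ergodic. By the ergodic theorem, applied in both directions, we may take $n$ so large that the darts of $Z_0$ lying in bad blocks have measure less than $a/40$.

The two darts of an edge of $Z_0$ lie in different components of $Y$, hence in different blocks. So $Z_0$ defines a locally finite graph without loops on the blocks. Take a Borel proper colouring of this graph with countably many colours, and give each colour a sign by tossing a fair coin. The expected measure of the edges joining blocks of opposite signs is $a/8$. Fix signs for which it is at least $a/8$. Among these edges, let $Z_1$ be the set of those whose two blocks are good. Then $\mu(Z_1)\geq a/10$.

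In a block of sign $\pm$, send the darts of $Z_1$, in order, to the first empty slots of type $\tau$ and sign $\pm$ in the corresponding block. This map satisfies (ii) and (iii). Since $\varphi_Y$ is ergodic, Proposition \ref{prop:generic} gives $Z\subset Z_1$ satisfying (i). Let $\theta$ be the restriction of the map to the darts of $Z$.

Each edge $\theta(e)$ joins the same two components as $e$. Therefore $Y'\cup\theta(Z)$ is acyclic and has the same components as $Y\cup Z$; in particular it preserves the measure. By ergodicity, the darts of $Z$ are unbounded in both directions on each line of $Y$. Their images are then unbounded in both directions on each line of $Y'$. By (iii), $\theta$ conjugates the first return maps to these two sets along the old lines. Adding the new edges composes both first return maps with $\iota$, which commutes with $\theta$. Finally, every new line passes through these sets infinitely often in both directions. So $\theta$ is a synchronization.
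\end{proof}

\subsection{Proof of Theorem \ref{thm:forest}}

Let $\tau_1,\tau_2,\dots$ be a list of types in which every type occurs infinitely often. Starting with $Y_0'=Y_0$, we construct increasing sequences of synchronized subforests $Y_n$ and fillings $Y_n'$, where $Y_n$ has ergodic boundary and $\mu(Y_n)=\mu(Y_n')$.

Let $a_n$ be the measure of the empty positive slots of type $\tau_n$ in $Y'_{n-1}$. The empty negative slots of this type have the same measure, because slots are created and used in pairs. By (\ref{eq:budget}) and Lemma \ref{lem:prep},
$$
a_n\leq(2g-1)d-\mu(Y'_{n-1})=\mu(E-Y_{n-1}).
$$
If $a_n=0$, change nothing. Otherwise apply Lemma \ref{lem:match}, and put $Y_n=Y_{n-1}\cup Z$ and $Y_n'=Y_{n-1}'\cup\theta(Z)$. Let $T'$ be the union of the fillings $Y_n'$.

\medskip\noindent{\bf No slot remains empty.}
We have $\sum a_n\leq20\mu(E)$, so $a_n\to0$. Consider the slots of a given type and sign that exist at stage $m$ and are never used. Their measure is at most $a_n$ for infinitely many $n$, so it is zero.

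\medskip\noindent{\bf The filling $T'$ is complete.}
Suppose that no vertex is undecided at a level $<k$. The boundary walk along the edges of level $<k$ preserves a finite measure and has infinite orbits. By Poincaré recurrence, $z=z_k$ is then a measure preserving bijection of $V_k$ with infinite orbits. We show that almost every orbit contains a peak. By recurrence it then contains infinitely many in both directions, so no vertex is undecided at level $k$, and we conclude by induction.

Put $\Lambda(v)=\max_{0\leq i<r_k}\lambda(z^iv)$. Suppose that the orbit of $v$ contains no peak, and let $w_0$ realize this maximum. There is a sequence $w_0,w_1,\dots$ along which $\lambda$ increases strictly, with steps of length at most $r_k$ in the orbit. Its points are distinct, so it goes to infinity in one direction. Every interval of $r_k$ points far enough in that direction contains some $w_j$ with $j\geq1$. Hence $\Lambda(z^nv)\geq\lambda(w_1)>\Lambda(v)$ for all large $n$ of one sign. By Poincaré recurrence this happens only on a null set.

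\medskip\noindent{\bf Every edge of $T$ is used.}
Equality holds in (\ref{eq:budget}) for $T'$, so $\mu(Y_n)=\mu(Y_n')\to(2g-1)d=\mu(E)$. Thus $\bigcup_nY_n=E$.

\medskip\noindent{\bf The isomorphism.}
Let $X_n$ and $X_n'$ be the exhaustions of $\Sigma(T)$ and $\Sigma(T')$ given by Lemma \ref{lem:exh} for the sequences $Y_n$ and $Y_n'$. Both $X_0$ and $X_0'$ are isomorphic to $N(Y_0)$. Suppose that we have an orientation preserving isomorphism $X_{n-1}\to X_{n-1}'$ that sends each boundary line to the corresponding one.

If $a_n=0$, the next layers are collars and the isomorphism extends. Otherwise it extends by Lemma \ref{lem:ext}, whose hypotheses are given by Lemma \ref{lem:match}. The extension sends the band at a dart $x$ to the band at $\theta(x)$. It therefore sends each boundary line of $Y_n$ to the line that corresponds to it under the new synchronization.

The union of these maps is a BT-isomorphism $\Sigma(T)\to\Sigma(T')$. It respects the transverse measures, as it is the identity on $V$. Proposition \ref{prop:cover} concludes the proof. \qed

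\subsection{Consequences}

We recall two results from \cite{Ga}. First, a treeing of a probability preserving relation realizes its cost. Second, a treeable relation with infinite classes has cost at least $1$, with equality if and only if it is hyperfinite.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:spine}, $X\simeq\Sigma(T)$ mod$(\mu)$ for a spine $T$ with $\chi(T)=\chi(X,\mu)$. The relation induced on $V$ has normalized cost $\mu(E)/\mu(V)$, so (1) is equivalent to (2). Theorem \ref{thm:forest} gives (2)$\Rightarrow$(4), and (4)$\Rightarrow$(3) is clear. Under (3), a non-amenable group acts freely on a fibre and preserves a finite measure. The orbit relation of such an action is not hyperfinite \cite{KM}, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oe}]
Free probability preserving actions of $\pi_1(S)$ are treeable \cite{CGMT} and have cost $2g-1$ \cite{Ga}. Conversely, let $T$ be a treeing of an ergodic relation of cost $2g-1$. It is almost everywhere locally finite, and any Borel choice of cyclic orders makes it a ribbon forest with $\chi(T)=2-2g$.

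By Theorem \ref{thm:forest}, $\Sigma(T)$ covers $S$ with degree $1$. The group $\pi_1(S)$ acts freely on a fibre, and its orbits are the traces of the leaves. This fibre and the vertex set of $T$ are transversals of the same measure. By ergodicity, there is a Borel bijection between them, mod$(\mu)$, that keeps each point in its leaf. It transports the action to the original space.
\end{proof}

\begin{cor}\label{cor:poisson}
For every $g\geq2$, there is a measurable $PSL_2(\R)$-equivariant map which assigns to almost every sample of the Poisson process in $\HH^2$ a tiling of $\HH^2$ homeomorphic to the regular tiling by $4g$-gons meeting $4g$ at a vertex. It has $1/(4\pi(g-1))$ tiles per unit area, as the regular tiling does.
\end{cor}

\begin{proof}
The configurations, taken modulo rotations about the origin, form an oriented ergodic lamination by planes. It is triangulated by the Delaunay triangulation (see \cite{BS}), and intensity per unit area is an invariant transverse measure. The angles of a geodesic triangle add up to $\pi$ minus its area, so $2\pi\mu(\K^0)=\pi\mu(\K^2)-1$. Since $\mu(\K^1)=\frac32\mu(\K^2)$, the measure is of finite type and $\chi=-1/(2\pi)$. Apply Theorem \ref{thm:main}, and pull back the decomposition of $S$ with one vertex and one face.
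\end{proof}

\begin{rem}
The coverings constructed here are topological along the leaves. We obtain no bound on their distortion with respect to a given metric, and the sides of the tiles in Corollary \ref{cor:poisson} are only Jordan arcs.
\end{rem}

\section{Existence of spines}\label{sec:spine}

We now prove Proposition \ref{prop:spine}. Let $G$ be the graph on $\K^2$ dual to the triangulation. Its components are planar and one-ended.

\subsection{Spines and dual forests}

Let $T$ be a spine, and let $F\subset G$ consist of the edges dual to those not in $T$. A cycle or a bi-infinite path in $F$ would separate two vertices of the leaf and so disconnect $T$. A finite component of $F$ would be surrounded by a cycle of $T$. So $F$ is a spanning forest of $G$ with one-ended components.

Conversely, such a forest exists mod$(\mu)$ by Theorem \ref{thm:cgmt}, applied to a probability measure equivalent to $\mu$ on $\K^2$. It remains to start from such a forest $F$, to define $T$ as the set of edges of the triangulation not crossed by $F$, and to prove that $X\simeq\Sigma(T)$. Each leaf then retracts by deformation onto a component of $T$, so that $T$ is a spine.

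\subsection{Straightening the complement}

Each triangle $t$ has an \emph{exit edge}, the one crossed by $F$ in the direction of the end. This is a bijection between the triangles and the edges not in $T$. It gives $\mu(\K^1)=\mu(E)+\mu(\K^2)$, hence $\chi(T)=\chi(X,\mu)$.

Cut the leaves along $T$. Each component $H$ of the result is obtained by gluing the triangles of one tree of $F$. A triangle $t$ and the finitely many triangles behind it form a disc, bounded by the exit edge of $t$ and a path $I(t)$ in $\partial H$. Along a ray $t_0,t_1,\dots$ of $F$, these discs exhaust $H$ and the paths $I(t_n)$ increase. Neither endpoint of $I(t_n)$ is eventually constant, since a vertex lies in only finitely many triangles. So $\partial H$ is a line, which we parametrize so that its edges have length one.

We map $H$ to $\partial H\times[0,\infty)$ by the identity on $\partial H$. If $I(t)=[p,q]$, send the exit edge of $t$ to the arc
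$$
y=(s-p)(q-s),\qquad p\leq s\leq q.
$$
Two intervals $I(t)$ are either nested or have disjoint interiors, so these arcs meet only at their endpoints. The images of the three sides of $t$ therefore bound a closed disc, onto which we map $t$. These discs tile the half-plane in a locally finite way, because the arcs over $I(t_n)$ leave every compact set. We obtain a homeomorphism $H\to\partial H\times[0,\infty)$.

Its restriction to each triangle depends only on the lengths of finitely many intervals, so the resulting map is Borel. Gluing back along $T$ gives the BT-isomorphism $X\simeq\Sigma(T)$. \qed

\begin{thebibliography}{CGMT}

\bibitem[Al]{Al} S. Alpern, \emph{Generic properties of measure preserving homeomorphisms}, Lecture Notes in Math. 729, Springer (1979), 16--27.

\bibitem[AK]{AK} W. Ambrose and S. Kakutani, \emph{Structure and continuity of measurable flows}, Duke Math. J. 9 (1942), 25--42.

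\bibitem[BLPS]{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Uniform spanning forests}, Ann. Probab. 29 (2001), 1--65.

\bibitem[BS]{BS} I. Benjamini and O. Schramm, \emph{Percolation in the hyperbolic plane}, J. Amer. Math. Soc. 14 (2001), 487--507.

\bibitem[Be]{Be} M. Bermúdez, \emph{Classification des feuilletages moyennables par surfaces}, arXiv:1002.2343.

\bibitem[BH]{BH} M. Bermúdez and G. Hector, \emph{Laminations hyperfinies et revêtements}, arXiv:math/0503350.

\bibitem[CGMT]{CGMT} C. Conley, D. Gaboriau, A. Marks and R. Tucker-Drob, \emph{One-ended spanning subforests and treeability of groups}, arXiv:2104.07431.

\bibitem[Ga]{Ga} D. Gaboriau, \emph{Coût des relations d'équivalence et des groupes}, Invent. Math. 139 (2000), 41--98.

\bibitem[Hj]{Hj} G. Hjorth, \emph{A lemma for cost attained}, Ann. Pure Appl. Logic 143 (2006), 87--102.

\bibitem[KM]{KM} A. Kechris and B. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer (2004).

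\bibitem[KST]{KST} A. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem[LLM]{LLM} N. Lazarovich, A. Levit and Y. Minsky, \emph{Surface groups are flexibly stable}, arXiv:1901.07182.

\bibitem[MT]{MT} B. Miller and A. Tserunyan, \emph{Edge sliding and ergodic hyperfinite decomposition}, arXiv:1704.06019.

\bibitem[Ru]{Ru} D. Rudolph, \emph{Smooth orbit equivalence of ergodic $\R^d$ actions, $d\geq2$}, Trans. Amer. Math. Soc. 253 (1979), 291--302.

\bibitem[Ti]{Ti} Á. Timár, \emph{Tree and grid factors of general point processes}, Electron. Commun. Probab. 9 (2004), 53--59.

\end{thebibliography}

\end{document}
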